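\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\nuc}[1]{|\!|\!|#1|\!|\!|_1}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tr}{tr}

\title{Short proofs of the Gaussian limits in the\\ Fourier analysis of functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Panaretos and Tavakoli on the asymptotic law of the functional discrete Fourier transform (fDFT) under cumulant mixing. The covariance operator of the fDFT is a combination of the autocovariance operators with bounded scalar coefficients, so it converges in nuclear norm as soon as the coefficients converge. This one computation identifies the limit and replaces the proof of tightness. All that remains is a crude bound on the higher cumulants. The same two steps give the central limit theorem for the smoothed periodogram operator, without the weighted summability conditions originally imposed. We also show that asymptotic independence from the ordinate at $\pi$ needs a proviso for odd sample sizes, and we give the necessary and sufficient one.
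\end{abstract}

\section{Introduction}

Frequency domain inference for a stationary sequence of random functions $\{X_t\}$ rests on two limit theorems of Panaretos and Tavakoli (2013), hereafter PT. The central one, their Theorem~2.2, states that the ordinates of the functional discrete Fourier transform (fDFT) are asymptotically independent and Gaussian, with covariance given by the spectral density operator. The other, their Theorem~3.7, states that the smoothed periodogram is an asymptotically Gaussian estimator of that operator. Neither assumes a model for the series. Dependence is controlled by summability of cumulants.

The original proofs have two separate halves. Tightness is obtained from coordinatewise variance bounds, which come from a Fej\'er kernel representation in the first theorem and from an expansion of periodogram covariances with explicit error terms in the second. The finite-dimensional limits are then imported from Brillinger (2001, Theorems~4.4.1 and~7.4.4), where they are derived by way of higher-order spectra. The second moments are thus analysed twice, once in each half.

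Later work has mainly widened the setting or changed the hypotheses. The cumulant approach was extended to locally stationary series, with a weaker tightness criterion, by van Delft and Eichler (2018), and spectral means are treated by Rademacher, Kreiss and Paparoditis (2024). Cerovecki and H\"ormann (2017) and van Delft (2020) study the fDFT and quadratic forms, respectively, by martingale approximation, under projective or coupling conditions. Kartsioukas, Stoev and Hsing (2023) obtain the limit law of a lag window estimator for Gaussian processes by computing all its moments.

In this paper we keep the cumulant conditions and analyse the second moments once, at the level of operators. Each covariance operator that arises has the form $\sum_u\theta_T(u)\mathscr{A}_u$, with bounded scalars $\theta_T(u)$ and operators $\mathscr{A}_u$ whose nuclear norms are summable. Dominated convergence therefore gives the limit \emph{in nuclear norm}, and this makes a tightness argument unnecessary. The higher cumulants need only be bounded, never evaluated. The proof of the main theorem then consists of two estimates, \eqref{cum} and \eqref{cov} below. It uses no Fej\'er kernel, no higher-order spectra, no compactness argument and no limit theorem for multivariate time series. The only limit theorems we quote are the Cram\'er--Wold device and the scalar method of moments.

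The ingredients have precedents, and our contribution is the way they are combined. Proving normality of Fourier transforms by showing that cumulants vanish is Brillinger's method. Controlling the infinite-dimensional tail by convergence of traces is a classical idea, used for the fDFT by Cerovecki and H\"ormann (2017). Nuclear convergence of covariances plays the same part for functionals of Gaussian processes in D\"uker and Zoubouloglou (2024, 2025). Spanning trees, which we use for the smoothed periodogram, are a standard device for bounding cumulants [see, e.g., F\'eray (2018)].

Section~\ref{sec:dft} proves the theorem on the fDFT, and Section~\ref{sec:est} the theorem on the spectral density estimator. Section~\ref{sec:disc} discusses the hypotheses, including a boundary case in which the joint convergence asserted by PT fails. Section~\ref{sec:tech} states the classical facts we use and proves the one lemma we need.

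\section{The Fourier transform of a stationary functional series}\label{sec:dft}

We begin with notation. Let $\{X_t\}_{t\in\Z}$ be a strictly stationary sequence in $L^2([0,1],\mathbb{R})$ with mean $\mu$. Fix an orthonormal basis $\{e_n\}$ of this space and write $\xi_t(n)=\langle X_t-\mu,e_n\rangle$. For centred, possibly complex, random functions $Y$ and $Z$, let $\cov(Y,Z)$ be the operator with kernel $\E[Y(\tau)\overline{Z(\sigma)}]$. In general we centre first. A complex random element is \emph{Gaussian} if its real and imaginary parts are jointly Gaussian. The law of a centred Gaussian vector $(Z_1,\dots,Z_J)$ is determined by the operators $\cov(Z_j,Z_l)$ and $\cov(Z_j,\overline{Z_l})$, and $Z_j$ is \emph{circular} if $\cov(Z_j,\overline{Z_j})=0$. The nuclear norm is denoted by $\nuc{\cdot}$.

\subsection{Mixing conditions and the spectral density operator}

Let $\cR_u=\cov(X_u,X_0)$, and let $\cum(X_{t_1},\dots,X_{t_k})$ denote the kernel $(\tau_1,\dots,\tau_k)\mapsto\cum(X_{t_1}(\tau_1),\dots,X_{t_k}(\tau_k))$. The hypotheses of PT's Theorem~2.2 are the following.
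\begin{itemize}
\item[(i)] For every $k\ge2$, $\E\|X_0\|_2^k<\infty$ and
\[
C_k:=\sum_{u_1,\dots,u_{k-1}\in\Z}\|\cum(X_{u_1},\dots,X_{u_{k-1}},X_0)\|_2<\infty .
\]
\item[(ii)] $\sum_{u\in\Z}\nuc{\cR_u}<\infty$.
\end{itemize}
A cumulant of the coordinates is the inner product of the cumulant kernel with a unit vector $e_{n_1}\otimes\dots\otimes e_{n_k}$. Hence (i) implies
\begin{equation}\label{scalar}
\sum_{u_1,\dots,u_{k-1}\in\Z}\bigl|\cum\bigl(\xi_{u_1}(n_1),\dots,\xi_{u_{k-1}}(n_{k-1}),\xi_0(n_k)\bigr)\bigr|\le C_k .
\end{equation}
By (ii), the series defining the \emph{spectral density operator},
\[
\cF_\omega=\frac1{2\pi}\sum_{u\in\Z}e^{-\ii\omega u}\cR_u ,
\]
converges in nuclear norm uniformly in $\omega$. So $\omega\mapsto\cF_\omega$ is continuous in that norm.

\subsection{The fDFT and its asymptotic law}

The fDFT of $X_0,\dots,X_{T-1}$ is
\[
\widetilde X^{(T)}_\omega=(2\pi T)^{-1/2}\sum_{t=0}^{T-1}e^{-\ii\omega t}X_t .
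\]

\begin{thm}[Gaussian limit of the fDFT]\label{main}
Assume \textup{(i)} and \textup{(ii)}. Let $\omega_{1,T}=\omega_1=0$ and $\omega_{2,T}=\omega_2=\pi$. For $j=3,\dots,J$, let $\omega_{j,T}=2\pi s_{j,T}/T\to\omega_j$, where the $s_{j,T}$ are distinct integers in $\{1,\dots,\lfloor(T-1)/2\rfloor\}$. Put
\[
Z_{1,T}=\widetilde X^{(T)}_0-\sqrt{T/2\pi}\,\mu,\qquad Z_{j,T}=\widetilde X^{(T)}_{\omega_{j,T}}\quad(j\ge2).
\]
There are independent centred Gaussian elements $Z_j$ with covariance operators $\cF_{\omega_j}$, real for $j=1,2$ and circular for $j\ge3$, such that:
\begin{itemize}
\item[\textup{(a)}] $Z_{j,T}\stackrel{d}{\to}Z_j$ in $L^2([0,1],\mathbb{C})$ for every $j$, and the convergence is joint over $j\ne2$;
\item[\textup{(b)}] the convergence is joint over all $j$ if and only if either $\cF_\pi=0$ or
\begin{equation}\label{sep}
T(\pi-\omega_{j,T})\to\infty\quad\text{along odd }T,\qquad j=3,\dots,J .
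\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
The limits $\omega_j$ may coincide, and may equal $0$ or $\pi$. Condition \eqref{sep} is automatic unless $\omega_j=\pi$ for some $j\ge3$, and it places no restriction on even $T$. It does not appear in PT, but part (b) shows that joint convergence is false without it when $\cF_\pi\neq0$. Theorem~\ref{main} thus contains their assertion in every case in which that assertion holds.
\end{rmk}

We shall apply Lemma~\ref{lemma}. It says that a centred sequence has a Gaussian limit if its covariance operators converge in nuclear norm and the higher cumulants of its coordinates tend to zero.

\begin{proof}[Proof of Theorem~\ref{main}]
Set
\[
D_\alpha=(2\pi T)^{-1/2}\sum_{t=0}^{T-1}e^{-\ii\alpha t}(X_t-\mu),\qquad
\delta_T(\alpha)=\frac1T\sum_{t=0}^{T-1}e^{-\ii\alpha t},
\]
so that $\overline{D_\alpha}=D_{-\alpha}$ and $\widetilde X^{(T)}_\alpha=D_\alpha+\sqrt{T/2\pi}\,\delta_T(\alpha)\mu$. For an integer $s$, $\delta_T(2\pi s/T)$ is $1$ if $T$ divides $s$ and $0$ otherwise. Also $|\delta_T(\pi)|\le1/T$. We may therefore replace each $Z_{j,T}$ by $D_{\omega_{j,T}}$.

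\emph{Higher cumulants.} By multilinearity, stationarity and \eqref{scalar}, for any frequencies,
\begin{equation}\label{cum}
\bigl|\cum\bigl(\langle D_{\alpha_1},e_{n_1}\rangle,\dots,\langle D_{\alpha_k},e_{n_k}\rangle\bigr)\bigr|\le(2\pi T)^{-k/2}\,T\,C_k .
\end{equation}
This tends to zero for $k\ge3$.

\emph{Covariances.} Grouping the terms by lag gives
\[
\cov(D_\alpha,D_\beta)=\frac1{2\pi}\sum_{u\in\Z}e^{-\ii\alpha u}\cR_u\cdot\frac1T\sum_{t:\ 0\le t,\,t+u<T}e^{-\ii(\alpha-\beta)t}.
\]
The last average is $\delta_T(\alpha-\beta)$ with $\min(|u|,T)$ of its terms left out. So, uniformly in $\alpha$ and $\beta$,
\begin{equation}\label{cov}
\nuc{\cov(D_\alpha,D_\beta)-\delta_T(\alpha-\beta)\cF_\alpha}\le\frac1{2\pi}\sum_{u\in\Z}\min\Bigl(1,\frac{|u|}T\Bigr)\nuc{\cR_u}\longrightarrow0,
\end{equation}
by (ii) and dominated convergence.

Now take $\alpha=\omega_{j,T}$ and $\beta=\pm\omega_{l,T}$. If neither or both of $j,l$ equal $2$, then
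\[
\delta_T(\omega_{j,T}-\omega_{l,T})=\mathbf 1\{j=l\},\qquad
\delta_T(\omega_{j,T}+\omega_{l,T})=\mathbf 1\{j=l\le2\}.
\]
Since $\cF_{\omega_{j,T}}\to\cF_{\omega_j}$ in nuclear norm, Lemma~\ref{lemma} gives (a). The limits are real for $j=1,2$ because $D_0$ and $D_\pi$ are.

For (b), it remains to pair $\pi$ with $\omega_{l,T}$ for $l\ne2$. Summing the geometric series, $|\delta_T(\pi\pm\omega_{l,T})|$ equals $0$ for even $T$ and $1/\{T\cos(\omega_{l,T}/2)\}$ for odd $T$. These quantities tend to zero for all $l\neq2$ exactly when \eqref{sep} holds. If \eqref{sep} holds or $\cF_\pi=0$, then $\cov(D_\pi,D_{\pm\omega_{l,T}})\to0$ in nuclear norm by \eqref{cov}, and Lemma~\ref{lemma} gives joint convergence. Conversely, the coordinates have bounded fourth moments by \eqref{cum}, so joint convergence to independent limits forces their cross-covariances to tend to zero. By \eqref{cov} this means that $\delta_T(\pi-\omega_{l,T})\langle\cF_\pi e_n,e_{n'}\rangle\to0$ for all $n,n'$ and $l\ne2$. Hence $\cF_\pi=0$ or \eqref{sep} holds.
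\end{proof}

The case $j=1$ is the central limit theorem for the sample mean, $T^{-1/2}\sum_{t=0}^{T-1}(X_t-\mu)\stackrel{d}{\to}\mathcal N(0,\sum_u\cR_u)$.

\section{The asymptotic law of the spectral density estimator}\label{sec:est}

The same two steps apply to the smoothed periodogram. Let $W$ be a nonnegative even function of bounded variation that vanishes outside $(-1,1)$ and has integral one. Let $B=B_T\to0$ with $N:=TB\to\infty$, and put $W^{(T)}(x)=B^{-1}\sum_{j\in\Z}W((x+2\pi j)/B)$. With $\lambda_m=2\pi m/T$ and $(x\otimes y)(\tau,\sigma)=x(\tau)y(\sigma)$, the estimator of the kernel of $\cF_\omega$ is
\[
f^{(T)}_\omega=\frac{2\pi}T\sum_{m=1}^{T-1}W^{(T)}(\omega-\lambda_m)\,\widetilde X^{(T)}_{\lambda_m}\otimes\widetilde X^{(T)}_{-\lambda_m}.
\]
Let $\cR_{u_1,u_2,u_3}$ be the operator on $L^2([0,1]^2,\mathbb{C})$ that integrates against the last two arguments of the kernel $\cum(X_{u_1},X_{u_2},X_{u_3},X_0)$. Let $S$ be the flip $(Sg)(\tau,\sigma)=g(\sigma,\tau)$, and let $\eta$ be the indicator function of $2\pi\Z$.

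\begin{thm}[Gaussian limit of the smoothed periodogram]\label{est}
Assume \textup{(i)}, \textup{(ii)} and
\begin{itemize}
\item[\textup{(iii)}] $\sum_{u_1,u_2,u_3\in\Z}\nuc{\cR_{u_1,u_2,u_3}}<\infty$.
\end{itemize}
Put $Y_\omega=\sqrt{TB}\,(f^{(T)}_\omega-\E f^{(T)}_\omega)$. For any finite set of frequencies, the $Y_\omega$ converge jointly in distribution in $L^2([0,1]^2,\mathbb{C})$ to jointly Gaussian centred elements $G_\omega$, with $\overline{G_\omega}=G_{-\omega}$ and
\begin{equation}\label{limcov}
\cov(G_\alpha,G_\beta)=2\pi\|W\|_2^2\,(\cF_\alpha\otimes\cF_{-\alpha})\bigl\{\eta(\alpha-\beta)I+\eta(\alpha+\beta)S\bigr\}.
\end{equation}
\end{thm}

Formula \eqref{limcov} is the covariance of PT's Theorem~3.7 in operator notation. It shows that $G_\alpha$ and $G_\beta$ are independent when $\alpha\pm\beta\notin2\pi\Z$. Also, $G_\omega$ is real when $\omega\in\pi\Z$. PT assume in addition that the sums in (i) for $k=2,4$ and the sum in (ii) remain finite when weighted by the size of the lags. We do not need this.

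\begin{proof}
The estimator omits $m=0$, so it is unchanged by centring and we may take $\mu=0$. Define $T$-periodic sequences by $w_\alpha(0)=0$, $w_\alpha(m)=BW^{(T)}(\alpha-\lambda_m)$ for $0<m<T$, and
\[
a_\alpha(h)=\frac1{T\sqrt N}\sum_m w_\alpha(m)e^{-\ii\lambda_mh}.
\]
Sums over $m$ or $h$ run over one period. Expanding the fDFTs gives
\begin{equation}\label{quad}
Y_\alpha=\sum_{s,t=0}^{T-1}a_\alpha(s-t)\bigl\{X_s\otimes X_t-\E[X_s\otimes X_t]\bigr\}.
\end{equation}
As $W$ is even, $\overline{a_\alpha(h)}=a_\alpha(-h)=a_{-\alpha}(h)$, and so $\overline{Y_\alpha}=Y_{-\alpha}$.

For large $T$, the sequence $w_\alpha$ is bounded, has $O(N)$ nonzero terms per period, and satisfies $\sum_m|w_\alpha(m)-w_\alpha(m-1)|=O(1)$. Summation by parts and the inequality $|1-e^{-2\pi\ii h/T}|\ge4|h|/T$ therefore give
\[
|a_\alpha(h)|\le\frac{C}{T\sqrt N}\min\Bigl(N,\frac T{|h|}\Bigr),\qquad|h|\le T/2,
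\]
with $C$ depending only on $W$. From this bound, split at $|h|=T/N$, and from Parseval's identity,
\begin{equation}\label{weights}
\max_h|a_\alpha(h)|=O\Bigl(\frac{\sqrt N}T\Bigr),\qquad
\sum_h|a_\alpha(h)|=O\Bigl(\frac{\log N}{\sqrt N}\Bigr),\qquad
\sum_h|a_\alpha(h)|^2=O\Bigl(\frac1T\Bigr),
\end{equation}
uniformly in $\alpha$. Let $M$ and $L$ be the suprema over $\alpha$ of the first two quantities, so that $M\le L$.

\emph{Higher cumulants.} Use the basis $\{e_n\otimes e_{n'}\}$. By \eqref{quad} and the product formula (F2) of Section~\ref{sec:tech}, a joint cumulant of $k\ge3$ coordinates of $Y_{\alpha_1},\dots,Y_{\alpha_k}$ equals
\[
\sum_\nu\ \sum_{t_1,\dots,t_{2k}=0}^{T-1}\ \prod_{i=1}^ka_{\alpha_i}(t_{2i-1}-t_{2i})\prod_{b\in\nu}\cum\bigl(\xi_{t_r}(n_r):r\in b\bigr).
\]
Here $\nu$ runs over the partitions of $\{1,\dots,2k\}$ whose graph is connected. That graph has the blocks of $\nu$ as vertices, and its $i$th edge joins the blocks containing $2i-1$ and $2i$. The $\xi_t(n)$ are centred, so we may assume that $\nu$ has no singletons, and hence that it has $p\le k$ blocks.

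Fix $\nu$. In each block $b$ choose one of the times as a base point $x_b$, and write the others as lags from it. Once the lags are fixed, the product of cumulants does not depend on the base points. The $i$th weight has the form $a_{\alpha_i}(x_b-x_{b'}+c_i)$, where $b,b'$ are the ends of the $i$th edge and $c_i$ depends only on the lags. Choose a spanning tree and bound the $k-p+1\ge1$ weights outside it by $M$. Then sum over the base points in $\{0,\dots,T-1\}$, removing one leaf at a time. Each leaf contributes at most $L$, and the last vertex contributes $T$. The absolute products of weights therefore sum to at most
\[
T\,L^{p-1}M^{k-p+1}\le TML^{k-1}=O\bigl(N^{1-k/2}(\log N)^{k-1}\bigr).
\]
By \eqref{scalar}, summing over the lags multiplies this by at most $\prod_{b\in\nu}C_{|b|}$. There are finitely many $\nu$, so the cumulant tends to zero.

\emph{Covariances.} The case $k=2$ of (F2), written for operators, is
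\[
\cov(X_s\otimes X_t,X_{s'}\otimes X_{t'})=\cR_{s-s'}\otimes\cR_{t-t'}+(\cR_{s-t'}\otimes\cR_{t-s'})S+\cR_{s-t',\,t-t',\,s'-t'} .
\]
Insert this into \eqref{quad}. By (iii), the last term contributes $O(TM^2)=O(B)$ in nuclear norm. Grouping the other two terms by lag, and using $a_\beta(-h)=a_{-\beta}(h)$ in the second, we obtain
\begin{equation}\label{cov2}
\cov(Y_\alpha,Y_\beta)=\sum_{u,v\in\Z}(\cR_u\otimes\cR_v)\bigl\{\theta_T^{\alpha,\beta}(u,v)I+\theta_T^{\alpha,-\beta}(u,v)S\bigr\}+O(B),
\end{equation}
where
\[
\theta_T^{\alpha,\beta}(u,v)=\sum_{\substack{0\le s,\,t<T\\ 0\le s-u,\,t-v<T}}a_\alpha(s-t)\,\overline{a_\beta(s-t-u+v)} .
\]
By the Cauchy--Schwarz inequality and \eqref{weights}, the terms with a given $s$, or with a given $t$, have absolute sum $O(1/T)$. Hence $\theta_T^{\alpha,\beta}$ is bounded uniformly in $T,u,v$, and dropping the constraints on $s-u$ and $t-v$ changes it by $O((|u|+|v|)/T)$. By periodicity and Parseval's identity, the sum without those constraints is
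\[
T\sum_ha_\alpha(h)\overline{a_\beta(h-u+v)}=\frac1N\sum_mw_\alpha(m)w_\beta(m)e^{-\ii\lambda_m(u-v)} .
\]
If $\alpha-\beta\notin2\pi\Z$, then $w_\alpha$ and $w_\beta$ have disjoint supports for large $T$. Otherwise $w_\alpha=w_\beta$, and $\lambda_m=\alpha+O(B)$ modulo $2\pi$ on their support. Moreover, $(2\pi/N)\sum_mw_\alpha(m)^2$ is a Riemann sum for $\int W^2$ with mesh $2\pi/N$, with at most one term missing. In both cases,
\[
\theta_T^{\alpha,\beta}(u,v)\longrightarrow\eta(\alpha-\beta)\,\frac{\|W\|_2^2}{2\pi}\,e^{-\ii\alpha(u-v)} .
\]
The norms $\nuc{\cR_u\otimes\cR_v}=\nuc{\cR_u}\,\nuc{\cR_v}$ are summable by (ii), and $S$ is unitary. By dominated convergence, \eqref{cov2} tends in nuclear norm to the right-hand side of \eqref{limcov}. Lemma~\ref{lemma} completes the proof.
\end{proof}

\section{Weak dependence and the frequency $\pi$}\label{sec:disc}

The proofs show what each hypothesis is for. Condition (i) enters only through the existence of moments and the scalar sums \eqref{scalar}, for a single basis. The bounds on those sums could even be allowed to depend on $n_1,\dots,n_k$. Conditions (ii) and (iii) serve only to dominate the covariance series in nuclear norm. No rate of decay is used anywhere, because the ends of the sample affect each fixed lag by a vanishing amount. This is why the weighted conditions can be dropped from Theorem~\ref{est}.

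Condition \eqref{sep} has nothing to do with serial dependence. For odd $T$, the point $\pi$ lies halfway between two Fourier frequencies, and $e^{-\ii\pi t}$ is not even asymptotically orthogonal to its neighbours. For example, let $X_t=g_te_1$ with independent standard normal $g_t$, and let $s_{3,T}=\lfloor(T-1)/2\rfloor$. All the hypotheses of PT's Theorem~2.2 hold. Yet for odd $T$ the correlation between $\langle Z_{2,T},e_1\rangle$ and $\langle Z_{3,T},e_1\rangle$ has modulus
\[
|\delta_T(\pi/T)|=\frac1{T\sin(\pi/2T)}\longrightarrow\frac2\pi .
\]
For scalar series, the dependence between ordinates at frequencies $O(1/T)$ apart is studied in detail by Lahiri (2003).

\section{Classical facts and a convergence lemma}\label{sec:tech}

Besides elementary properties of cumulants and nuclear operators, we use two classical facts.

\begin{itemize}
\item[(F1)] \emph{Method of moments.} If all mixed moments of a sequence of random vectors in $\mathbb{R}^q$ converge to those of a possibly degenerate Gaussian vector, then the sequence converges to that vector in distribution. This is the scalar method of moments combined with the Cram\'er--Wold device [Billingsley (1995, Theorems~30.2 and~29.4)].
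\item[(F2)] \emph{Cumulants of products.} For random variables $U_1,\dots,U_{2k}$ with all moments finite,
\[
\cum(U_1U_2,\dots,U_{2k-1}U_{2k})=\sum_\nu\prod_{b\in\nu}\cum(U_r:r\in b).
\]
The sum is over those partitions $\nu$ of $\{1,\dots,2k\}$ for which the graph on the blocks, with an edge joining the blocks of $2i-1$ and $2i$ for each $i$, is connected. This algebraic identity is due to Leonov and Shiryaev (1959); see also Brillinger (2001, Theorem~2.3.2). It is not used for Theorem~\ref{main}.
\end{itemize}

\begin{lma}[Method of cumulants in Hilbert space]\label{lemma}
Let $\{\phi_n\}$ be an orthonormal basis of $L^2([0,1]^d,\mathbb{C})$ consisting of real functions. Let $V_{1,T},\dots,V_{J,T}$ be centred random elements of this space with moments of all orders. Suppose that, as $T\to\infty$:
\begin{itemize}
\item[\textup{(a)}] $\cov(V_{j,T},V_{l,T})$ and $\cov(V_{j,T},\overline{V_{l,T}})$ converge in nuclear norm, for all $j,l$;
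\item[\textup{(b)}] every joint cumulant of order at least three of the coordinates $\langle V_{j,T},\phi_n\rangle$ and their conjugates tends to zero.
\end{itemize}
Then $(V_{1,T},\dots,V_{J,T})$ converges in distribution to a centred Gaussian vector whose corresponding covariance operators are the limits in \textup{(a)}.
\end{lma}

\begin{proof}
Collect the real and imaginary parts into an element $V_T$ of $L^2([0,1]^d,\mathbb{R})^{2J}$. The blocks of its covariance operator $\Sigma_T$ are fixed linear combinations of the operators in (a) and their complex conjugates, so $\Sigma_T\to\Sigma$ in nuclear norm. The limit is nonnegative and nuclear, and hence is the covariance of a centred Gaussian element $V$.

Let $P$ project each component onto the span of $\phi_1,\dots,\phi_q$. By (a) and (b), all cumulants of $PV_T$ converge to those of $PV$. Moments are polynomials in cumulants, so $PV_T\stackrel{d}{\to}PV$ by (F1). Moreover,
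\[
\E\|V_T-PV_T\|^2=\tr\{(I-P)\Sigma_T\}\longrightarrow\tr\{(I-P)\Sigma\}=\E\|V-PV\|^2 .
\]
For any bounded $1$-Lipschitz function $g$, it follows that
\[
\limsup_{T\to\infty}|\E g(V_T)-\E g(V)|\le2\bigl(\E\|V-PV\|^2\bigr)^{1/2}.
\]
The right-hand side tends to zero as $q\to\infty$, which proves that $V_T\stackrel{d}{\to}V$.
\end{proof}

\end{document}
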